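\documentclass[a4paper,10pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}
\title{\textbf{Uniform Strichartz bounds and strong exponential attractors for the weakly damped quintic wave equation in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the weakly damped wave equation with a non-linearity of at most quintic growth and Dirichlet conditions in a smooth bounded domain of $\R^3$. We prove that the Strichartz norm of a solution on a unit time interval is bounded in terms of its initial energy and the $L^1(L^2)$-norm of the force. This estimate had been an open problem in bounded domains. We use it to construct an exponential attractor in $[H^2\cap H^1_0]\times H^1_0$ which also attracts all bounded sets of the energy space exponentially. For time-dependent forces we obtain a strong pullback attractor of finite fractal dimension. The structural conditions previously imposed on the non-linearity are replaced by a single weaker one.
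\end{abstract}
\end{frontmatter}

\section{Introduction}
The subject of this paper is the problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+\gamma u_t-\Delta u+f(u)=g,\quad x\in\Omega,\ t>\tau,\\
u|_{\partial\Omega}=0,\\
u|_{t=\tau}=u_0,\quad u_t|_{t=\tau}=u_1,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$, with $\gamma>0$ and a force $g$ that may depend on time. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ and $F(s)=\int_0^sf$. We assume throughout that $f\in C^2(\R)$, $f(0)=0$ and
\begin{align}
\label{f1}&|f''(s)|\leq C(1+|s|^3),\\
\label{f2}&\liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1,\\
\label{f3}&\liminf_{|s|\to\infty}\frac{sf(s)-2F(s)}{s^6}\geq0.
\end{align}
Condition \eqref{f3} is automatic for sub-quintic $f$. It also holds whenever $f(s)/s$ is non-decreasing in $|s|$ for large $|s|$.

For $f$ of at most cubic growth, the attractors of \eqref{eq} are a classical topic, see \cite{ACH,BV}. Quintic growth became accessible through the Strichartz estimates in domains of Burq, Lebeau and Planchon \cite{BLP} and of Blair, Smith and Sogge \cite{BSS}. Kalantarov, Savostianov and Zelik \cite{KSZ} then constructed, for time-independent $g$, a smooth global attractor in $\e=H^1_0\times L^2$. The work closest to ours is that of Yan, Tang and Zhong \cite{YTZ}. They proved that the semigroup has a global attractor of finite fractal dimension in $\e_1=[H^2\cap H^1_0]\times H^1_0$, provided that $g\in L^2$ does not depend on time and that, besides \eqref{f1} and \eqref{f2},
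\begin{equation}\label{old}
F(s)\geq cs^6-C,\qquad sf(s)-4F(s)\geq-C,\qquad f'(s)\geq cs^4-C\qquad(c>0).
\end{equation}
The first two of these inequalities imply \eqref{f3}. Results on autonomous quintic equations with other dampings, including exponential attractors, are reviewed in \cite{SCN}.

What has been missing in the quintic theory is the \emph{energy-to-Strichartz estimate}
\begin{equation}\label{ES}
\|u\|_{L^4(\tau,\tau+1;L^{12})}\leq Q\big(\|(u_0,u_1)\|_\e+\|g\|_{L^1(\tau,\tau+1;L^2)}\big)
\end{equation}
with a monotone function $Q$. The global existence proof of \cite{BLP} argues by contradiction and gives no such bound. In \cite{KSZ} its absence is compensated by the Lyapunov function, which exists only in the autonomous case, and \cite{YTZ} relies on the attractor of \cite{KSZ}. For $\Box u+u^5=0$ in $\R^3$, bounds of this type are due to Bahouri and G\'erard \cite{BG}, Nakanishi \cite{N2} and Tao \cite{Tao}. Exterior domains are treated under geometric hypotheses in \cite{GG,LL}. Savostianov and Zelik \cite{SZ} proved \eqref{ES} on the torus and built a non-autonomous theory on it. The case of a bounded domain is recorded as open in \cite{SZ} and \cite{MSSZ}. For sub-quintic $f$ the estimate follows by perturbation, and non-autonomous attractors in bounded domains are known, see e.g.\ \cite{BK,CL}.

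Here we prove the following under \eqref{f1}--\eqref{f3} alone.
\begin{itemize}
\item[(a)] Estimate \eqref{ES} holds in every smooth bounded domain (Theorem \ref{thmES}). For $f(u)=u^5$, and for every $f$ covered by \cite{YTZ}, one can take $Q(R)=\exp(C(1+R)^\kappa)$ with an absolute constant $\kappa$.
\item[(b)] For $g\in W^{1,\infty}(\R;L^2)$ there is a strong pullback attractor, whose sections have uniformly bounded fractal dimension in $\e_1$ (Theorem \ref{pullback}).
\item[(c)] For time-independent $g\in L^2$, the strong global attractor lies in an exponential attractor in $\e_1$. The same set attracts the bounded sets of $\e$ exponentially in $\e$ (Theorem \ref{main}).
\end{itemize}
Each of (b) and (c) contains the existence and finite dimensionality proved in \cite{YTZ}. They apply to quintic non-linearities that violate all three conditions \eqref{old} and for which $f'$ is unbounded below (Remark \ref{example}).

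The proof of (a) runs as follows. A large Strichartz norm produces many balls, at different times, on which the $L^6$-norm concentrates. In the light cone issued from one such ball, the $L^6$-norm is small at all but a bounded number of dyadic time scales. Hence many of the balls lie essentially outside each other's cones. They can then be placed on a single achronal surface, where the $L^6$-norm is bounded by the energy. The boundary enters only through the $L^2$-bound for $\partial_\nn u$, so no information about reflected rays is needed.

Several ingredients come from earlier work. Counting concentration balls and removing their cones goes back to Bourgain \cite{Bourgain}, Nakanishi \cite{N2} and Tao \cite{Tao}; we replace their induction on energy by a direct selection. The cone multiplier is of the kind introduced by Nakanishi \cite{N1,N2} in $\R^n$. The idea of controlling the critical norm through derivatives, so that $F$ need not be coercive, is also his. The bound for $\partial_\nn u$ was used for this equation in \cite{BLP}. To pass from (a) to (b) and (c) we use the energy method of Ball \cite{Ball}, the splitting of a solution into a small and a bounded part as in \cite{KSZ,YTZ}, an auxiliary equation in the spirit of \cite{Zelik}, and quasi-stability \cite{Chueshov,EMZ}.

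Section 2 collects the linear estimates and some elementary facts. The uniform Strichartz bound is proved in Section 3 and applied to well-posedness in Section 4. Section 5 treats dissipativity in $\e_1$ and asymptotic smoothing, Section 6 treats quasi-stability, and the attractors are constructed in Section 7.

\section{Preliminaries}
We write $L^p=L^p(\Omega)$ and so on, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. With $A=-\Delta$ under Dirichlet conditions, let
\[\e_k=D(A^{(k+1)/2})\times D(A^{k/2}),\qquad\e=\e_0,\qquad\xi_u=(u,u_t).\]
The closed ball of $\e_1$ with centre $0$ and radius $r$ is denoted by $\B_r$; it is compact in $\e$. We use $\dist$ for the Hausdorff semi-distance and $\dim_f$ for the fractal dimension. Constants $C,c>0$ and monotone functions $Q$ may change from line to line and depend on $\Omega,\gamma,f$. Put
\[\Box=\partial_t^2-\Delta,\qquad\LL=\Box+\gamma\partial_t,\qquad\|v\|_{X(I)}=\sup_{t\in I}\|\xi_v(t)\|_\e+\|v\|_{L^4(I;L^{12})}.\]
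This norm controls that of $L^5(I;L^{10})$, because
\begin{equation}\label{interp}
\|v\|_{L^5(I;L^{10})}^5\leq\|v\|_{L^4(I;L^{12})}^4\|v\|_{L^\infty(I;L^6)}.
\end{equation}

\subsection{Linear estimates}
\begin{lemma}[\cite{BSS}; {\cite[Propositions 2.1, 2.2]{KSZ}}]\label{linear}
There is $\beta>0$ such that energy solutions of the linear Dirichlet problem satisfy, for $k=0,1,2$ and $t\geq\tau$,
\begin{equation}\label{decay}
\|\xi_v(t)\|_{\e_k}\leq Ce^{-\beta(t-\tau)}\|\xi_v(\tau)\|_{\e_k}+C\int_\tau^te^{-\beta(t-s)}\|A^{k/2}\LL v(s)\|\,ds.
\end{equation}
If $I=[\tau,\tau']$ has length at most $1$, then
\begin{equation}\label{stri}
\|v\|_{X(I)}\leq C\big(\|\xi_v(\tau)\|_\e+\|\LL v\|_{L^1(I;L^2)}\big),
\end{equation}
and \eqref{stri} also holds with $\Box$ in place of $\LL$.
\end{lemma}
The cases $k=1,2$ follow from the case $k=0$ applied to $A^{k/2}v$.

\begin{lemma}\label{pert}
There are $\ve_0,\alpha,C_*>0$, depending only on $\Omega$ and $\gamma$, with the following property. Suppose that $\|\LL v(t)\|\leq l(t)\|\xi_v(t)\|_\e+k$ on $[\tau,\tau']$, where $k\geq0$ is a constant, $l\geq0$, and $\int_Il\leq\ve_0$ for all subintervals $I$ with $|I|\leq1$. Then, for every such $I$,
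\[\|v\|_{X(I)}\leq C_*\big(e^{-\alpha(\min I-\tau)}\|\xi_v(\tau)\|_\e+k\big).\]
\end{lemma}
\begin{proof}
Let $Y(t)$ be the right-hand side of \eqref{decay} in the space $\e$. Then $Y'\leq(Cl-\beta)Y+Ck$ and $\int_s^tl\leq\ve_0(t-s+1)$. If $C\ve_0\leq\beta/2$, Gronwall's inequality gives the bound for $\|\xi_v\|_\e$ with $\alpha=\beta/2$. Now apply \eqref{stri} on $I$.
\end{proof}

\subsection{Quasi-stable maps}
The next two lemmas are standard, see \cite{Chueshov,EMZ} and \cite{FGMZ} respectively. We include the short proofs.
\begin{lemma}\label{cover}
Let $B\subset\e_1$ be bounded and let $V:B\to\e_1$ satisfy
\begin{equation}\label{qs}
\|V\xi-V\zeta\|_{\e_1}\leq\tfrac14\|\xi-\zeta\|_{\e_1}+K\|\xi-\zeta\|_\e,\qquad\xi,\zeta\in B.
\end{equation}
(i) There is $N=N(K)$ such that the image of any subset of $B$ of $\e_1$-diameter at most $d$ is a union of at most $N$ sets of $\e_1$-diameter at most $d/2$.\\
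(ii) If $B$ is compact and $VB\subset B$, there is a compact set $\mathcal M_0\subset B$ with $V\mathcal M_0\subset\mathcal M_0$, $\dim_f^{\e_1}\mathcal M_0\leq\log_2N$ and $\dist_{\e_1}(V^kB,\mathcal M_0)\leq2^{-k}\diam B$.
\end{lemma}
\begin{proof}
The embedding $\e_1\subset\e$ is compact. So a set of $\e_1$-diameter at most $d$ splits into $N(K)$ sets of $\e$-diameter at most $d/(4K)$, which gives (i). In (ii), $V^kB$ is therefore a union of at most $N^k$ sets of diameter at most $2^{-k}\diam B$. Let $W_k$ consist of one point from each, and let $\mathcal M_0$ be the closure of $\bigcup_{j,k\geq0}V^jW_k$. All but at most $n^2N^n$ points of $\mathcal M_0$ lie in $V^nB$, which gives the dimension bound. The other properties hold by construction.
\end{proof}

\begin{lemma}\label{trans}
Let $S(t)$ be a semigroup on a Banach space, with $\|S(t)\xi-S(t)\zeta\|\leq Ce^{Kt}\|\xi-\zeta\|$ for $\xi,\zeta\in B_2\cup\bigcup_{s\geq0}S(s)B_1$. If $\dist(S(t)B_1,B_2)$ and $\dist(S(t)B_2,B_3)$ decay exponentially, then so does $\dist(S(t)B_1,B_3)$.
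\end{lemma}
\begin{proof}
Let $a$ be a common rate. Writing $S(t)=S(\theta t)S((1-\theta)t)$, we bound the last distance by $Ce^{K\theta t-a(1-\theta)t}+Ce^{-a\theta t}$. Take $\theta>0$ small.
\end{proof}

\subsection{Some elementary facts}
\begin{lemma}\label{lacunary}
Let $S\subset\R$ be a finite set with at least $4^{n+1}$ points. Then $S$ or $-S$ contains points $\tau_0<\dots<\tau_n$ with $\tau_{k+1}-\tau_0\geq2(\tau_k-\tau_0)$ for all $k<n$.
\end{lemma}
\begin{proof}
Let $S_0=S$. Given $S_i$ with at least two points, cut its convex hull into two closed halves. Let $S_{i+1}$ be the part of $S_i$ in a half containing at least half of the points, and let $p_i$ be the endpoint of the hull outside that half. Then $\dist(p_i,S_{i+1})\geq\diam S_{i+1}$, and $p_j\in S_{i+1}$ for $j>i$. We obtain at least $2n+2$ points $p_i$. After a reflection if necessary, $n+1$ of them are right endpoints. Listed in increasing order, they satisfy $\tau_{k+1}-\tau_k\geq\tau_k-\tau_0$.
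\end{proof}

We shall cut off the non-linearity at small amplitudes. By \eqref{f2} there is $b_0\geq1$ with $s(f(s)+\lambda_1s)\geq0$ for $|s|\geq b_0$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $b\geq b_0$ put
\[f_b(s)=\chi(s/b)\,(f(s)+\lambda_1s),\qquad[s]_b=(|s|-b/2)_+.\]
The function $f-f_b$ is globally Lipschitz and vanishes at $0$. Moreover, with $C$ independent of $b$,
\begin{equation}\label{fb}
sf_b(s)\geq0,\qquad|f_b'(s)|\leq Cs^4\mathbf 1_{|s|\geq b}\leq16C[s]_b^4.
\end{equation}

\section{Uniform Strichartz estimate}
In this section $\varphi=f_{b_0}$, $\Phi(s)=\int_0^s\varphi$ and $G(s)=s\varphi(s)-2\Phi(s)$. By \eqref{fb},
\begin{equation}\label{phi}
|\varphi(s)|\leq C|s|^5,\qquad0\leq\Phi(s)\leq Cs^6.
\end{equation}
The difference $G-(sf-2F)$ is bounded, so \eqref{f3} gives
\[\Gamma(\delta):=1+\sup_{s\in\R}\big(-G(s)-\delta s^6\big)<\infty\qquad\text{for all }\delta>0.\]
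Let $0<T\leq1$ and let $u\in C^2([0,T]\times\overline\Omega)$ vanish on $\partial\Omega$. Define
\[h=\Box u+\varphi(u),\qquad\en=\tfrac12(u_t^2+|\nabla u|^2)+\Phi(u),\qquad\ell=u_t^2-\en.\]
All these functions are extended by zero for $x\notin\Omega$. Let $E\geq1$ be such that
\begin{equation}\label{E}
\sup_{0\leq t\leq T}\int_\Omega\en\,dx\leq E,\qquad\|h\|_{L^1(0,T;L^2)}^2\leq E.
\end{equation}
These hypotheses are preserved by time reversal and by restriction to a subinterval. The constants below do not depend on $u$, $T$ or $E$. The aim of the section is the following bound.

\begin{prop}\label{apriori}
There are $C,c>0$ and an absolute constant $\kappa$ such that
\[\|u\|_{L^4(0,T;L^{12})}\leq\Gamma(cE^{-\kappa})\exp(CE^\kappa).\]
\end{prop}

We use the three identities
\begin{align}
\label{id1}hu_t&=\partial_t\en-\dv(u_t\nabla u),\\
\label{id2}h\,\partial_ju&=\partial_t(u_t\partial_ju)-\dv(\partial_ju\nabla u)-\partial_j\ell,\\
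\label{id3}hu&=\tfrac12\Box(u^2)-2\ell+G(u).
\end{align}
For a function $\psi(x)$ we write $u^\psi(x)=u(\psi(x),x)$. The outer unit normal to $\partial\Omega$ is $\nn$.

\begin{lemma}\label{flux}
We have $\int_0^T\int_{\partial\Omega}|\partial_\nn u|^2\,dS\,dt\leq CE$. For every $1$-Lipschitz function $\psi:\R^3\to[0,T]$ and every $x_0\in\R^3$,
\begin{equation}\label{achronal}
\int_{\R^3}\Big(|\nabla u^\psi|^2+\frac{|u^\psi|^2}{|x-x_0|^2}\Big)dx\leq CE,\qquad\int_{\R^3}|u^\psi|^6dx\leq C_0E^3.
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{id2} by the components of a smooth vector field equal to $\nn$ on $\partial\Omega$, sum and integrate. On $\partial\Omega$ we have $\nabla u=\nn\,\partial_\nn u$ and $\ell=-\frac12|\partial_\nn u|^2$. So the boundary term is $-\frac12\iint|\partial_\nn u|^2$, and all other terms are $O(E)$.

The field $\int_0^{\psi(x)}u_t\nabla u\,dt$ is Lipschitz in $\overline\Omega$ and vanishes on $\partial\Omega$. Integrating its divergence and using \eqref{id1}, we get
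\[\int_\Omega(\en+u_t\nabla u\cdot\nabla\psi)(\psi(x),x)\,dx=\int_\Omega\en(0,x)\,dx+\int_\Omega\int_0^{\psi(x)}hu_t\,dt\,dx\leq3E.\]
Since $|\nabla\psi|\leq1$ and $\Phi\geq0$, the integrand on the left is at least $\frac12|\nabla u+u_t\nabla\psi|^2=\frac12|\nabla u^\psi|^2$. The inequalities of Hardy and Sobolev complete the proof.
\end{proof}
If $\psi$ is $1$-Lipschitz with arbitrary real values, truncation shows that \eqref{achronal} holds with the integrals taken over $\{0<\psi<T\}$.

\subsection{Decay in light cones}
Fix a vertex $(t_0,x_0)\in[-T,T)\times\R^3$ and translate it to the origin. Let $J\subset(0,2T]$ be the set of positive times at which $u$ is now defined. For $t\in J$ put
\[D_t=\{|x|<t\},\quad y=\frac xt,\quad a=\frac{1+|y|^2}2,\quad q=\frac{3-|y|^2}{2t},\quad Zu=\nabla u+yu_t,\]
and $\mathcal Nu=au_t+y\cdot\nabla u+qu$. We multiply \eqref{id1}, \eqref{id2}, \eqref{id3} by $a$, $y_j$, $q$ and add. Since
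\[a_t=-|y|^2/t,\qquad\nabla a=y/t=-y_t,\qquad\Box q=6(1-|y|^2)/t^3,\]
the undifferentiated terms containing $\ell$ cancel, and we obtain
\begin{equation}\label{mult}
h\,\mathcal Nu=\partial_t\mathfrak m-\dv\mathfrak j+\frac{|Zu|^2}t+\frac{3(1-|y|^2)u^2}{t^3}+qG(u),
\end{equation}
where
\[\mathfrak m=a\en+u_t\,y\cdot\nabla u+quu_t-\tfrac12q_tu^2,\qquad\mathfrak j=(\mathcal Nu)\nabla u+\ell y-\tfrac12u^2\nabla q.\]
On $\partial\Omega$ we have $\mathfrak j\cdot\nn=\frac12(y\cdot\nn)|\partial_\nn u|^2$. On the cone $|x|=t$, with $u_r$ the radial derivative,
\[\mathfrak m+\mathfrak j\cdot y=(u_t+u_r)^2+\frac{u(u_t+u_r)}t+\frac{u^2}{2t^2}.\]
Accordingly we define
\begin{gather*}
M(t)=\int_{D_t}\mathfrak m\,dx,\qquad d(t)=\int_{D_t}\Big(\frac{|Zu|^2}t+\frac{3(1-|y|^2)u^2}{t^3}\Big)dx,\\
\nu(t)=\int_{|x|=t}\Big((u_t+u_r)^2+\frac{u^2}{t^2}\Big)dS+\int_{\partial\Omega}|\partial_\nn u|^2dS+E^{1/2}\|h(t)\|.
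\end{gather*}
Integrate \eqref{mult} over the part of $\{x\in\Omega,\ |x|<t\}$ between two times. No transversality is needed, since one can multiply by smooth functions of $t-|x|$ tending to the Heaviside function. By H\"older's inequality, $\|u/t\|_{L^2(D_t)}\leq C\|u\|_{L^6}\leq CE^{1/2}$. It follows that $M$ is locally absolutely continuous and
\begin{equation}\label{M}
|M|\leq CE,\qquad\Big|M'+d+\int_{D_t}qG(u)\,dx\Big|\leq C\nu,\qquad\int_J\nu\,dt\leq CE.
\end{equation}
The last bound is Lemma \ref{flux} applied to the graph $t=|x|$. The constants do not depend on the vertex.

\begin{lemma}\label{quiet}
There is $C_1\geq1$ such that, if $[\tau,2\tau]\subset J$ and $\int_\tau^{2\tau}(d+\nu)\,dt\leq\sigma$ with $0<\sigma\leq1$, then
\[|M(t)|+\int_{D_t}u^6dx\leq C_1E^5\sigma^{1/48}\qquad\text{for all }t\in[\tau,2\tau].\]
\end{lemma}
\begin{proof}
Replace $u$, $h$, $\varphi$ by $\tau^{1/2}u(\tau t,\tau x)$, $\tau^{5/2}h(\tau t,\tau x)$, $\tau^{5/2}\varphi(\tau^{-1/2}s)$. This preserves the statement and the estimates \eqref{phi}, \eqref{E}, \eqref{achronal}, \eqref{M}, and no other information about $\Omega$ or $\varphi$ will be used. So we may take $\tau=1$. Let $K=\{1<t<2,\ |x|<t\}$.

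\textbf{Step 1.} \emph{The space-time $L^6$-norm.} Put $\ve=\sigma^{1/4}$, $\rho=\min\{t-1,2-t,t-|x|\}$ and
\[w=\min\{1,(\rho/\ve-1)_+\}\,u,\]
with $w=0$ outside $K$. On the support of $w$ we have $1-|y|^2\geq\ve/2$. The definition of $d$ therefore gives
\[\iint_K|Zw|^2\leq C\sigma(1+\ve^{-3})\leq C\sigma^{1/4}.\]
The graphs of the $1$-Lipschitz functions $\psi_s(x)=(s^2+|x|^2)^{1/2}$, $0<s<2$, cover $K$, and $\nabla w^{\psi_s}=(Zw)^{\psi_s}$ for almost every $s$. By \eqref{achronal} and Sobolev's inequality,
\[\int|w^{\psi_s}|^6dx\leq CE^2\|w^{\psi_s}\|_{L^6(\R^3)}^2\leq CE^2\int|(Zw)^{\psi_s}|^2dx.\]
Integration against $s\,ds=t\,dt$ yields $\iint_Kw^6\leq CE^2\sigma^{1/4}$. The part of $K$ where $w\neq u$ is covered by the graphs $t=1+s$, $t=2-s$ and $t=|x|+s$ with $0<s<2\ve$. By \eqref{achronal}, it contributes at most $C\ve E^3$ to $\iint u^6$. Thus
\begin{equation}\label{s1}
\iint_Ku^6\leq CE^3\sigma^{1/4}.
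\end{equation}

\textbf{Step 2.} \emph{The mass.} Let $\mu(t)=\int_{D_t}u^2dx$. By \eqref{s1} and H\"older's inequality, $\int_1^2\mu\leq CE\sigma^{1/12}$. Also $|\mu'|\leq C(E\mu)^{1/2}+C\nu$. Hence
\begin{equation}\label{s2}
\sup_{[1,2]}\mu\leq CE\sigma^{1/24}.
\end{equation}

\textbf{Step 3.} \emph{The bound for $M$.} Let $P(t)=\int_{D_t}p\,dx$, where $p=\frac a2(u_t^2+|\nabla u|^2)+u_t\,y\cdot\nabla u$. Expanding the squares shows that
\begin{equation}\label{p}
p=\tfrac14\big(|Zu|^2+(u_t+y\cdot\nabla u)^2+|y\times\nabla u|^2\big)=\tfrac12|Zu|^2+\tfrac14(1-|y|^2)(u_t^2-|\nabla u|^2).
\end{equation}
In particular $p\geq0$. By \eqref{s2},
\begin{equation}\label{MP}
\Big|M-P-\int_{D_t}a\Phi(u)\,dx\Big|\leq CE\sigma^{1/48}\qquad\text{on }[1,2].
\end{equation}
Let $\theta=(t-1)(2-t)$ and $\zeta=\theta(1-|y|^2)$, so that $\zeta=0$ on $\partial K$. Testing $\Box u+\varphi(u)=h$ with $\zeta u$ on $K$ gives
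\[\iint_K\zeta(u_t^2-|\nabla u|^2)=\iint_K\big[\zeta u(\varphi(u)-h)+u(\nabla\zeta\cdot\nabla u-\zeta_tu_t)\big]\leq CE^3\sigma^{1/48},\]
where we used \eqref{s1}, \eqref{s2} and \eqref{E}. The second form of $p$ now gives $\int_1^2\theta P\leq CE^3\sigma^{1/48}$. By \eqref{MP} and \eqref{s1}, the same bound holds for $\int_1^2\theta|M|$. Moreover $\int_1^2|M'|\leq CE^3\sigma^{1/4}$ by \eqref{M} and \eqref{s1}. This bounds $|M|$ pointwise. Using \eqref{MP} again, together with $\Phi\geq0$, we get
\begin{equation}\label{s3}
\sup_{[1,2]}\,(|M|+P)\leq CE^3\sigma^{1/48}.
\end{equation}

\textbf{Step 4.} \emph{The $L^6$-norm at a fixed time.} For $|x|<1/2$ we have $p\geq\frac14(1-|y|)^2|\nabla u|^2\geq\frac1{16}|\nabla u|^2$. Hence
\[\int_{|x|<1/2}u^6dx\leq CE^2\|u\|_{H^1(|x|<1/2)}^2\leq CE^2(P+\mu).\]
On the sphere $S_r=\{|x|=r\}$, $1/2<r<t$, apply the embedding $W^{1,1}(S_r)\subset L^2(S_r)$ to $u^3$. With the trace inequality $\|u\|_{L^4(S_r)}\leq C\|\nabla u\|_{L^2(\R^3)}$ and the first form of $p$, this gives
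\[\int_{S_r}u^6dS\leq C\|u\|_{L^4(S_r)}^4\|u\|_{H^1(S_r)}^2\leq CE^2\int_{S_r}(p+u^2)\,dS.\]
Integrating in $r$, we find $\int_{D_t}u^6\leq CE^2(P+\mu)$. Now use \eqref{s2} and \eqref{s3}.
\end{proof}

The next lemma is stated in the original coordinates.
\begin{lemma}\label{few}
For $0<\ve\leq1$ there are $N\in\mathbb N$ and $\delta\in(0,1]$, with $N+\delta^{-1}\leq C(E/\ve)^{\kappa_0}$ for an absolute constant $\kappa_0$, such that the following holds if $T\leq\delta/\Gamma(\delta)$. For all $t_*\in[0,T]$, $x_*\in\R^3$ and $0<r\leq T$, the set
\[\Big\{s\in[r,T-t_*+r]:\ \int_{|x-x_*|<s}u^6(t_*-r+s,x)\,dx>\ve\Big\}\]
is covered by at most $N$ intervals of the form $[\tau,2\tau]$.
\end{lemma}
\begin{proof}
Take the vertex $(t_*-r,x_*)$. Define $\sigma'\leq\sigma\leq1$ by
\[C_1E^5\sigma^{1/48}=\ve,\qquad C_1E^5(\sigma')^{1/48}=\sigma/8.\]
In $D_t$ we have $0<q\leq3/(2t)$. So there is $C_2\geq1$ such that, whenever $[\tau,2\tau]\subset J$,
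\[\int_\tau^{2\tau}\!\!\int_{D_t}qG(u)\geq-C_2\big(\delta E^3+\Gamma(\delta)T^3\big)\geq-2C_2\delta E^3.\]
We choose $\delta=\sigma'/(4C_2E^3)$, so that the right-hand side is $-\sigma'/2$.

Let $J_k=[2^kr,2^{k+1}r]$, $0\leq k<k_*$, be the intervals of this form contained in $[r,T-t_*+r]$. One more interval covers the remainder. Put $\sigma_k=\int_{J_k}(d+\nu)$, $\nu_k=\int_{J_k}\nu$ and $M_k=M(2^kr)$. By \eqref{M},
\[\sigma_k\leq M_k-M_{k+1}+C\nu_k+\sigma'/2.\]
Call a maximal set $\{k_1,\dots,k_2\}$ of consecutive indices with $\sigma_k>\sigma'$ a \emph{run}. On a run the last term can be absorbed, so
\begin{equation}\label{run}
\sum_{k=k_1}^{k_2}\sigma_k\leq2(M_{k_1}-M_{k_2+1})+C\sum_{k=k_1}^{k_2}\nu_k.
\end{equation}
Suppose that the run contains $n\geq1$ indices with $\sigma_k>\sigma$. If it contains neither $0$ nor $k_*-1$, Lemma \ref{quiet} applies with $\sigma'$ on $J_{k_1-1}$ and $J_{k_2+1}$. It gives $|M_{k_1}|,|M_{k_2+1}|\leq\sigma/8$, and \eqref{run} yields $n\sigma/2\leq C\sum_{k_1}^{k_2}\nu_k$. There are at most two other runs, and for these \eqref{run} and \eqref{M} give $n\sigma\leq CE$.

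Since $\sum\nu_k\leq CE$, at most $CE/\sigma$ indices have $\sigma_k>\sigma$. On every other $J_k$, Lemma \ref{quiet} gives $\int_{D_t}u^6\leq\ve$.
\end{proof}

\subsection{Counting the concentrations}
\begin{lemma}\label{bubble}
Let $I\subset[0,T]$ be a closed interval with $\|u\|_{L^5(I;L^{10})}=1$. There are $t_*\in I$ and $x_*\in\R^3$ such that
\[\int_{|x-x_*|<|I|}u^6(t_*,x)\,dx\geq\eta:=cE^{-20},\qquad\text{where }0<c\leq1.\]
\end{lemma}
\begin{proof}
By \eqref{stri}, \eqref{phi} and \eqref{E}, $\|u\|_{L^4(I;L^{12})}\leq CE^{1/2}$. Divide $\R^3$ into cubes $Y$ of side $|I|$, and let $\Pi$ be the operator of averaging over these cubes. It is a contraction in every $L^p(\R^3)$. Let $\omega$ be the maximum of $\|u(t)\|_{L^6(Y)}$ over $t\in I$ and all $Y$. The Sobolev--Poincar\'e inequality on each cube gives
\[\|u-\Pi u\|_{L^6(\R^3)}^6\leq C\omega^4\sum_Y\|\nabla u\|_{L^2(Y)}^2\leq C\omega^4E.\]
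Furthermore,
\[\|\Pi u\|_{L^{10}(\R^3)}^5\leq\|\Pi u\|_{L^\infty(\R^3)}^2\|\Pi u\|_{L^6(\R^3)}^3\leq C|I|^{-1}\omega^2E^{3/2}.\]
Applying \eqref{interp} to $u-\Pi u$, we obtain $1\leq C(E^{13/6}\omega^{2/3}+E^{3/2}\omega^2)$. Hence $\omega^6\geq cE^{-39/2}$. Each cube lies in an open ball of radius $|I|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $m=\lfloor2C_0E^3/\eta\rfloor+1$ and $\ve=\eta/(2m)$. Take $N$ and $\delta$ from Lemma \ref{few} and put $n=m(N+1)$. Then $n+\delta^{-1}\leq CE^\kappa$ with an absolute constant $\kappa$. We claim that
\begin{equation}\label{claim}
\|u\|_{L^5(0,T;L^{10})}^5\leq4^{3n+1}\qquad\text{if }T\leq\delta/\Gamma(\delta).
\end{equation}
A general interval $[0,T]$, $T\leq1$, is a union of at most $2\Gamma(\delta)/\delta$ such short intervals. So \eqref{claim}, \eqref{phi} and \eqref{stri} imply the proposition. Suppose that \eqref{claim} fails.

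\textbf{Step 1.} \emph{Concentrations at lacunary times.} There are $4^{3n+1}$ points of $[0,T]$ such that the $L^5(L^{10})$-norm of $u$ between any two neighbours equals $1$. By Lemma \ref{lacunary}, after reversing time if necessary, they include points $\tau_0<\dots<\tau_{3n}$ with $\tau_{i+1}-\tau_0\geq2(\tau_i-\tau_0)$. For $1\leq k\leq n$, Lemma \ref{bubble} gives a time $t_k\in[\tau_{3k-1},\tau_{3k}]$ and a ball $B_k=\{|x-x_k|<r_k\}$ with
\[0<r_k\leq\tau_{3k}-\tau_0,\qquad\int_{B_k}u^6(t_k)\,dx\geq\eta.\]
For $j<k$ put
\[s_{jk}=t_k-t_j+r_j,\qquad D_{jk}=\{|x-x_j|<s_{jk}\}.\]
Thus $D_{jk}$ is the section at time $t_k$ of the light cone issued from $B_j$. Both $t_j-\tau_0$ and $r_j$ lie between $0$ and $\tau_{3j}-\tau_0\leq\frac14(t_k-\tau_0)$. Hence $\frac34\leq s_{jk}/(t_k-\tau_0)\leq\frac54$. Since $t_{k+1}-\tau_0\geq4(t_k-\tau_0)$, it follows that $s_{j,k+1}>2s_{jk}$.

\textbf{Step 2.} \emph{Selection.} For fixed $j$, an interval $[\tau,2\tau]$ contains at most one of the numbers $s_{jk}$. By Lemma \ref{few}, at most $N$ indices $k>j$ satisfy $\int_{D_{jk}}u^6(t_k)>\ve$. Select the smallest available index $j$, discard these indices $k$, and repeat. As $n=m(N+1)$, we obtain a set $\mathcal S$ of $m$ indices such that
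\[\int_{D_{jk}}u^6(t_k)\,dx\leq\ve\qquad\text{for all }j<k\text{ in }\mathcal S.\]

\textbf{Step 3.} \emph{An achronal surface.} The function
\[\psi(x)=\min\Big\{T,\ \min_{j\in\mathcal S}\big(t_j+(|x-x_j|-r_j)_+\big)\Big\}\]
is $1$-Lipschitz with values in $[0,T]$. For $k\in\mathcal S$ let $A_k=B_k\setminus\bigcup_{j\in\mathcal S,\,j<k}D_{jk}$. On $A_k$ the term $j=k$ equals $t_k$. The terms with $j<k$ are at least $t_k$ because $x\notin D_{jk}$, and those with $j>k$ are at least $t_j>t_k$. So $\psi=t_k$ on $A_k$, and in particular the sets $A_k$ are disjoint. Therefore
\[\int_{\R^3}|u^\psi|^6dx\geq\sum_{k\in\mathcal S}\int_{A_k}u^6(t_k)\,dx\geq m(\eta-m\ve)=\frac{m\eta}2>C_0E^3.\]
This contradicts \eqref{achronal}.
\end{proof}

\section{Well-posedness}
\begin{Def}
Let $I$ be a compact interval and $g\in L^1(I;L^2)$. A distributional solution of \eqref{eq} is a Shatah--Struwe solution on $I$ if $\xi_u\in L^\infty(I;\e)$ and $u\in L^4(I;L^{12})$. It is a strong solution if $\xi_u\in C(I;\e_1)\cap C^1(I;\e)$. On other intervals these properties are required locally.
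\end{Def}
From now on, ``solution'' means Shatah--Struwe solution. By \eqref{interp}, a solution has $\Box u\in L^1(I;L^2)$, and hence $\xi_u\in C(I;\e)$. By \eqref{f1},
\begin{equation}\label{diff}
\|f(u)-f(v)\|\leq C\big(1+\|u\|_{L^{12}}^4+\|v\|_{L^{12}}^4\big)\|\nabla(u-v)\|,
\end{equation}
and the same holds for $\varphi$. Approximate the initial data and $\Box u$ by finite sums of eigenfunctions of $A$, with coefficients continuous in time, and solve the linear problem. By \eqref{stri} and \eqref{diff}, this gives functions $u_n\in C^2(I\times\overline\Omega)$, vanishing on $\partial\Omega$, such that
\begin{equation}\label{approx}
u_n\to u\ \text{ in }X(I),\qquad(\Box u_n,f(u_n),\varphi(u_n))\to(\Box u,f(u),\varphi(u))\ \text{ in }L^1(I;L^2).
\end{equation}
In particular, every solution satisfies the energy identity
\begin{equation}\label{energy}
\frac d{dt}H(\xi_u)=-\gamma\|u_t\|^2+(g,u_t),\qquad H(\xi_u)=\tfrac12\|\xi_u\|_\e^2+\int_\Omega F(u)\,dx.
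\end{equation}
By \eqref{f2}, there is $\lambda\in(0,\lambda_1)$ with $sf(s)\geq-\lambda s^2-C$ and $F(s)\geq-\frac\lambda2s^2-C$. Thus
\begin{equation}\label{coerc}
c\|\xi\|_\e^2-C\leq H(\xi)\leq C(1+\|\xi\|_\e^6).
\end{equation}

\begin{thm}\label{thmES}
Let \eqref{f1}--\eqref{f3} hold and $g\in L^1_{loc}(\R;L^2)$. For every $\xi_u(\tau)\in\e$, problem \eqref{eq} has a unique solution on $[\tau,\infty)$. If $I=[\tau,\tau+1]$ and $\|\xi_u(\tau)\|_\e+\|g\|_{L^1(I;L^2)}\leq R$, then
\begin{equation}\label{ES2}
\|u\|_{X(I)}\leq Q(R),
\end{equation}
where $Q$ depends only on $\Omega,\gamma,f$. Two such solutions with the same force satisfy
\begin{equation}\label{lip}
\|u-v\|_{X(I)}\leq Q(R)\|\xi_u(\tau)-\xi_v(\tau)\|_\e.
\end{equation}
If $sf(s)-2F(s)\geq-C(1+|s|^p)$ for some $0\leq p<6$, then \eqref{ES2} holds with $Q(R)=\exp(C(1+R)^\kappa)$ and an absolute constant $\kappa$.
\end{thm}
\begin{proof}
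\textbf{Step 1.} \emph{Estimates.} Let $u$ be a solution on $[\tau,\tau']\subset I$. By \eqref{energy} and \eqref{coerc}, $\|\xi_u(t)\|_\e\leq C(1+R)^3$. Also
\[\Box u+\varphi(u)=g-\gamma u_t-(f-\varphi)(u),\qquad|(f-\varphi)(s)|\leq C|s|.\]
So for large $n$ the functions $u_n$ of \eqref{approx} satisfy \eqref{E} with $E=C(1+R)^{18}$. Proposition \ref{apriori} gives \eqref{ES2} on $[\tau,\tau']$, uniformly in $\tau'$. Under the last hypothesis of the theorem, $\Gamma(\delta)\leq C\delta^{-p/(6-p)}$ for $\delta\leq1$, which gives the explicit form of $Q$. Estimate \eqref{lip}, and hence uniqueness, follows from \eqref{diff}, \eqref{ES2}, Lemma \ref{linear} and Gronwall's inequality.

\textbf{Step 2.} \emph{Existence.} On a short interval $I'$ starting at $\tau$, with $W=L^5(I';L^{10})$, we have
\[\|f(u)-f(v)\|_{L^1(I';L^2)}\leq C\big(|I'|^{4/5}+\|u\|_W^4+\|v\|_W^4\big)\|u-v\|_W.\]
The $W$-norm of the solution of $\LL v=g$ with the given data tends to $0$ with $|I'|$. By \eqref{stri}, the contraction principle in a small ball of $W$ gives a local solution. If its maximal time $T_*$ were finite, Step 1 would give $f(u)\in L^1(\tau,T_*;L^2)$. Then $\xi_u$ would have a limit in $\e$ at $T_*$, and the solution could be continued.
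\end{proof}

We turn to strong solutions. Let $\phi$ be $f$ or one of the $f_b$. For $u,v\in H^2\cap H^1_0$ with norms at most $r$, the embeddings $H^2\subset L^\infty\cap W^{1,3}$ give
\begin{equation}\label{H1}
\|\phi(u)-\phi(v)\|_{H^1_0}\leq C_r\big(\|\nabla(u-v)\|+\|u-v\|_{L^6}\|\nabla v\|_{L^3}\big)\leq C_r\|\nabla(u-v)\|,
\end{equation}
as in \cite[Lemma 5.1]{YTZ}. If $g$ is Lipschitz in time with values in $L^2$, the linear equation $\LL v=g$ has strong solutions for data in $\e_1$. By \eqref{H1} and the contraction principle, the equation
\begin{equation}\label{eqphi}
\LL u+\phi(u)=g
\end{equation}
then has a local strong solution, which continues as long as $\|\xi_u\|_{\e_1}$ stays bounded. Its derivative $u_t$ is an energy solution of
\begin{equation}\label{ut}
\LL u_t=g_t-\phi'(u)u_t.
\end{equation}
The following lemma takes the place of the usual assumption that $f'$ is bounded below.

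\begin{lemma}\label{elliptic}
Let $u$ be a strong solution of \eqref{eqphi} and $\|\xi_u(t)\|_\e+\|g(t)\|\leq R$. Then
\[\|\xi_u(t)\|_{\e_1}\leq Q(R)(1+\|\xi_{u_t}(t)\|_\e),\qquad\|\xi_{u_t}(t)\|_\e\leq Q(R)(1+\|\xi_u(t)\|_{\e_1}).\]
\end{lemma}
\begin{proof}
We have $-\Delta u+\phi(u)=k$ with $k=g-u_{tt}-\gamma u_t$, and $\|\phi(u)\|\leq C(1+\|u\|_{L^{10}}^5)$. Multiply the equation by $u^5$. Using $s\phi(s)\geq-Cs^2$ and $\|u\|_{L^{10}}^5\leq\|u\|_{L^6}^2\|u\|_{L^{18}}^3$, we get
\[\|u\|_{L^{18}}^6\leq C\|\nabla(u^3)\|^2\leq CR^2\|k\|\,\|u\|_{L^{18}}^3+CR^6.\]
Hence $\|u\|_{L^{18}}^3$, then $\|\phi(u)\|$, and then $\|\Delta u\|$ are at most $Q(R)(1+\|k\|)$. This is the first estimate. The second follows from the equation and Agmon's inequality, which gives $\|u\|_{L^{10}}^5\leq\|u\|_{L^6}^3\|u\|_{L^\infty}^2\leq CR^4\|\Delta u\|$.
\end{proof}

In the rest of the paper we assume that
\begin{equation}\label{g}
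\|g\|_{W^{1,\infty}(\R;L^2)}\leq\Lambda.
\end{equation}
Constants may now depend on $\Lambda$, but not otherwise on $g$. Since \eqref{g} is invariant under time shifts, estimates proved for $\tau=0$ hold for every initial time.

\begin{prop}\label{strong}
If $\xi_u(0)\in\e_1$ and $\|\xi_u(0)\|_\e\leq R$, then the solution of \eqref{eq} is strong on $[0,\infty)$, and
\[\|\xi_u(t)\|_{\e_1}\leq Q(R)(1+\|\xi_u(0)\|_{\e_1}),\qquad0\leq t\leq1.\]
\end{prop}
\begin{proof}
While the solution is strong, \eqref{ut} gives $\|\LL u_t\|\leq\Lambda+C(1+\|u\|_{L^{12}}^4)\|\xi_{u_t}\|_\e$. The estimate follows from Gronwall's inequality, \eqref{ES2} and Lemma \ref{elliptic}. It shows that the strong solution extends to $[0,1]$, and we iterate.
\end{proof}

\section{Dissipation}
We begin with the energy space.
\begin{lemma}\label{absorb}
There is $R_0$ such that every solution with $\|\xi_u(0)\|_\e\leq R$ satisfies $\|\xi_u(t)\|_\e\leq Q(R)$ for $t\geq0$, and $\|\xi_u(t)\|_\e\leq R_0$ for $t\geq Q(R)$.
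\end{lemma}
\begin{proof}
Multiplying \eqref{eq} by $u$ gives
\begin{equation}\label{virial}
\frac d{dt}(u,u_t)=\|u_t\|^2-\|\nabla u\|^2-(f(u),u)-\gamma(u,u_t)+(g,u).
\end{equation}
For small $\ve>0$, the function $\Psi=H(\xi_u)+\ve(u,u_t)$ obeys the bounds \eqref{coerc}. By \eqref{energy} and \eqref{virial} it satisfies $\Psi'\leq-c\|\xi_u\|_\e^2+C$. Thus $\Psi'\leq-1$ whenever $\Psi$ exceeds a fixed constant, and both claims follow.
\end{proof}
Iterating \eqref{lip} and Proposition \ref{strong}, we obtain, for data of $\e$-norm at most $R$ and all $t\geq0$,
\begin{align}
\label{lipglobal}\|\xi_u(t)-\xi_v(t)\|_\e&\leq Q(R)e^{Q(R)t}\|\xi_u(0)-\xi_v(0)\|_\e,\\
\label{growth}\|\xi_u(t)\|_{\e_1}&\leq Q(R)e^{Q(R)t}(1+\|\xi_u(0)\|_{\e_1}).
\end{align}
Next we show that the large values of a solution eventually have a small Strichartz norm.

\begin{lemma}\label{tail}
For every $\delta\in(0,1]$ there are $r>0$ and $b\geq b_0$ with the following property. For every $R$ there is $t_0=t_0(R,\delta)$ such that, if $\|\xi_u(0)\|_\e\leq R$ and $t\geq t_0$, then
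\[\|\xi_u(t)\|_\e\leq R_0,\qquad\dist_\e(\xi_u(t),\B_r)\leq\delta,\qquad\|[u]_b\|_{L^4(t,t+1;L^{12})}\leq\delta.\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{Compactness.} Let $u_n$ be solutions on $[-n,0]$, with forces $g_n$ satisfying \eqref{g} and with $\|\xi_{u_n}(t)\|_\e\leq R_0$. We show that $\xi_{u_n}(0)$ has a subsequence converging in $\e$.

After extraction, $g_n\to g$ weakly-star in $W^{1,\infty}(\R;L^2)$, $u_n\to u$ in $C_{loc}((-\infty,0];L^2)$, and $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ in $\e$ for every $t\leq0$. We may assume that $u_n$ and $u_n(0)$ also converge almost everywhere. The limit solves \eqref{eq} in distributions. By \eqref{ES2}, the $u_n$ are bounded in $L^4(-T,0;L^{12})$ for each $T$. Hence $u$ is a Shatah--Struwe solution, and it satisfies \eqref{energy}.

Put $\Psi=H(\xi_u)+\frac\gamma2(u,u_t)-(g,u)$, and define $\Psi_n$ in the same way. From \eqref{energy} and \eqref{virial},
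\[\Psi(0)=e^{-\gamma T}\Psi(-T)-\int_{-T}^0e^{\gamma t}\Big[\frac\gamma2\int_\Omega\big(uf(u)-2F(u)\big)dx+\Big(\frac\gamma2g+g_t,u\Big)\Big]dt,\]
and likewise for $\Psi_n$. The terms with the force converge. By \eqref{f3}, for each $\ve>0$ there is $C_\ve$ with $sf(s)-2F(s)+\ve s^6+C_\ve\geq0$. We apply Fatou's lemma to this function and let $\ve\to0$, using the bound for $u_n$ in $L^6$. This gives $\limsup\Psi_n(0)\leq\Psi(0)+Ce^{-\gamma T}$ for every $T$, and so $\limsup\Psi_n(0)\leq\Psi(0)$.

At $t=0$ the terms $(u_n,\partial_tu_n)$ and $(g_n,u_n)$ converge. Also $\int F(u)\leq\liminf\int F(u_n)$, by Fatou's lemma for $F(s)+\frac\lambda2s^2+C$. Therefore $\limsup\|\xi_{u_n}(0)\|_\e\leq\|\xi_u(0)\|_\e$, and the convergence is strong.

\textbf{Step 2.} \emph{The distance to $\B_r$.} There is $n=n(\delta)$ such that $\dist_\e(\xi_u(t),\B_n)\leq\delta$ for every solution with $\|\xi_u\|_\e\leq R_0$ on $[t-n,t]$. Indeed, a sequence of counterexamples would contradict Step 1 and the density of $\e_1$ in $\e$. Together with Lemma \ref{absorb}, this proves the first two assertions.

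\textbf{Step 3.} \emph{The large values.} Apply Step 2 with some $\delta'\leq\delta$. For $t\geq t_0$, let $\bar u$ be the solution on $[t,t+1]$ starting from a point of $\B_r$ within distance $\delta'$ of $\xi_u(t)$. By \eqref{lip},
\[\|u-\bar u\|_{L^4(t,t+1;L^{12})}\leq Q(R_0+1+\Lambda)\,\delta',\]
and we fix $\delta'$ so that this is at most $\delta$. By Proposition \ref{strong}, $|\bar u|\leq b/2$ for some $b\geq b_0$ depending only on $r$. Then $[u]_b\leq|u-\bar u|$.
\end{proof}

\begin{thm}\label{dissipation}
Let \eqref{f1}--\eqref{f3} and \eqref{g} hold. There is $R_1$ such that every solution with $\|\xi_u(0)\|_\e\leq R$ satisfies
\begin{equation}\label{smoothing}
\dist_\e(\xi_u(t),\B_{R_1})\leq Q(R)e^{-\alpha t},\qquad t\geq0.
\end{equation}
If moreover $\xi_u(0)\in\e_1$, then
\begin{equation}\label{diss1}
\|\xi_u(t)\|_{\e_1}\leq Q(R)(1+\|\xi_u(0)\|_{\e_1})e^{-\alpha t}+R_1,\qquad t\geq0.
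\end{equation}
The rate $\alpha>0$ depends only on $\Omega$ and $\gamma$.
\end{thm}
\begin{proof}
By \eqref{fb}, H\"older's inequality and $[s+s']_b\leq[s]_b+|s'|$, there is $C_3$ independent of $b$ such that, for all $u,z,v$,
\begin{equation}\label{small}
\|f_b(u)-f_b(u-z)\|\leq l\|\nabla z\|,\quad\|f_b'(u-z)v\|\leq l\|\nabla v\|,\quad l=C_3\big(\|[u]_b\|_{L^{12}}^4+\|z\|_{L^{12}}^4\big).
\end{equation}
With the constants of Lemma \ref{pert}, fix $\delta\in(0,1]$ such that $C_3(1+16C_*^4)\delta^4\leq\ve_0$. Take $r,b,t_0$ from Lemma \ref{tail}; only $t_0$ depends on $R$. We write the equation as
\[\LL u+f_b(u)=\tilde g,\qquad\tilde g=g-(f-f_b)(u).\]
Since $f-f_b$ is globally Lipschitz, $\|\tilde g(t)\|+\|\tilde g_t(t)\|\leq k$ for $t\geq t_0$, with $k$ independent of $R$.

\textbf{Step 1.} \emph{Proof of \eqref{diss1}.} We have $\LL u_t=\tilde g_t-f_b'(u)u_t$. By \eqref{small} with $z=0$ and Lemma \ref{pert},
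\[\|\xi_{u_t}(t)\|_\e\leq C_*\big(e^{-\alpha(t-t_0)}\|\xi_{u_t}(t_0)\|_\e+k\big),\qquad t\geq t_0.\]
For $t\geq t_0$ the constants in Lemma \ref{elliptic} do not depend on $R$. That lemma, and \eqref{growth} on $[0,t_0]$, give \eqref{diss1}.

\textbf{Step 2.} \emph{Proof of \eqref{smoothing}.} Choose $\zeta\in\B_r$ with $\|\xi_u(t_0)-\zeta\|_\e\leq\delta$. Let $w$ be the strong solution of
\[\LL w+f_b(w)=\tilde g,\qquad\xi_w(t_0)=\zeta,\]
on its maximal interval $[t_0,T_*)$. The difference $z=u-w$ solves $\LL z=f_b(u-z)-f_b(u)$. For $T<T_*$ let $\theta(T)$ be the supremum of $\|z\|_{L^4(I;L^{12})}$ over the intervals $I\subset[t_0,T]$ with $|I|\leq1$. This function is continuous, and $\theta(t_0)=0$.

If $\theta(T)\leq2C_*\delta$, the function $l$ of \eqref{small} satisfies $\int_Il\leq\ve_0$ on these intervals, and Lemma \ref{pert} gives $\theta(T)\leq C_*\delta$. By continuity, this bound holds for all $T<T_*$. Lemma \ref{pert} then gives
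\begin{equation}\label{z}
\|\xi_z(t)\|_\e\leq C_*\delta e^{-\alpha(t-t_0)},\qquad t_0\leq t<T_*.
\end{equation}
With the same $l$ we have $\|\LL w_t\|\leq l\|\xi_{w_t}\|_\e+k$. Also $\|\xi_w\|_\e\leq R_0+C_*$ and $\zeta\in\B_r$. By Lemmas \ref{pert} and \ref{elliptic}, $\|\xi_w(t)\|_{\e_1}$ is bounded on $[t_0,T_*)$ by a constant independent of $R$. Hence $T_*=\infty$. After enlarging $R_1$, \eqref{z} gives \eqref{smoothing} for $t\geq t_0$. For $t\leq t_0$ it follows from Lemma \ref{absorb}.
\end{proof}

\section{Quasi-stability}
Let $U(t,\tau):\xi_u(\tau)\mapsto\xi_u(t)$ be the solution operator of \eqref{eq}.
\begin{thm}\label{quasi}
Under the assumptions of Theorem \ref{dissipation}, for all $\xi,\zeta\in\B_r$, $\tau\in\R$ and $t\geq0$,
\[\|U(\tau+t,\tau)\xi-U(\tau+t,\tau)\zeta\|_{\e_1}\leq Ce^{-\beta t}\|\xi-\zeta\|_{\e_1}+C_re^{C_rt}\|\xi-\zeta\|_\e.\]
In particular, for every sufficiently large $T$ the maps $U(\tau+T,\tau)$ satisfy \eqref{qs} on $\B_r$, with $K$ independent of $\tau$.
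\end{thm}
\begin{proof}
By \eqref{diss1}, the two solutions $u,v$ stay in a ball of $\e_1$ that depends only on $r$. By \eqref{H1} and \eqref{lipglobal}, at time $\tau+s$,
\[\|A^{1/2}\LL(u-v)\|=\|\nabla(f(u)-f(v))\|\leq C_re^{C_rs}\|\xi-\zeta\|_\e.\]
Now apply \eqref{decay} with $k=1$.
\end{proof}

\section{Attractors}
For $t\in\R$, let $\mathcal A(t)$ be the set of values $\xi_u(t)$ of all solutions that are defined on $\R$ and bounded in $\e$.

\begin{thm}\label{pullback}
Let \eqref{f1}--\eqref{f3} and \eqref{g} hold. The sets $\mathcal A(t)$ are non-empty, compact in $\e_1$ and contained in $\B_{R_1}$, and $U(t,\tau)\mathcal A(\tau)=\mathcal A(t)$ for $t\geq\tau$. For $i=0,1$, every $t\in\R$ and every bounded $B\subset\e_i$,
\[\lim_{\tau\to-\infty}\dist_{\e_i}(U(t,\tau)B,\mathcal A(t))=0.\]
Moreover $\sup_t\dim_f^{\e_1}\mathcal A(t)\leq C(\Omega,\gamma,f,\Lambda)$.
\end{thm}
\begin{proof}
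Invariance holds by definition. Letting the initial time tend to $-\infty$ in \eqref{smoothing} gives $\mathcal A(t)\subset\B_{R_1}$.

Put $r=R_1+1$. By Theorems \ref{dissipation} and \ref{quasi}, there is $T$ such that all the maps $U(\tau+T,\tau)$ send $\B_r$ into itself and satisfy \eqref{qs} there with the same $K$. By Lemma \ref{cover}(i), $U(t,t-kT)\B_r$ is a union of at most $N^k$ sets of $\e_1$-diameter at most $2^{1-k}r$. It contains $\mathcal A(t)$, so $\dim_f^{\e_1}\mathcal A(t)\leq\log_2N$.

Let $\tau_n\to-\infty$ and let $\xi_n$ be bounded in $\e_i$. For each $s$, the sequence $U(s,\tau_n)\xi_n$ is precompact in $\e_i$. For $i=0$ this follows from \eqref{smoothing}. For $i=1$ it holds because, by \eqref{diss1}, for each $k$ all but finitely many terms lie in $U(s,s-kT)\B_r$. A diagonal subsequence converges at all the times $s=t-j$, $j=0,1,\dots$, to points of $\B_{R_1}$. By \eqref{lipglobal} and Lemma \ref{absorb}, these points lie on one solution that is defined and bounded on $\R$.

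So a subsequence of $U(t,\tau_n)\xi_n$ converges in $\e_i$ to a point of $\mathcal A(t)$. This proves that $\mathcal A(t)$ is non-empty and attracting. Taking $\xi_n\in\mathcal A(\tau_n)$ and using invariance proves compactness.
\end{proof}

When $g$ does not depend on time we write $S(t)=U(t,0)$. Our main result for this case is the following.

\begin{thm}\label{main}
Let \eqref{f1}--\eqref{f3} hold and let $g\in L^2$ be independent of time. Then $(\e,S(t))$ and $(\e_1,S(t))$ have the same global attractor $\mathcal A$. It is contained in a set $\mathcal M$ with the following properties:\\
(i) $\mathcal M$ is compact in $\e_1$, and $S(t)\mathcal M\subset\mathcal M$ for $t\geq0$;\\
(ii) $\dim_f^{\e_1}\mathcal M<\infty$;\\
(iii) there is $\omega>0$ such that, for $i=0,1$ and every set $B$ in the ball of radius $R$ of $\e_i$,
\[\dist_{\e_i}(S(t)B,\mathcal M)\leq Q(R)e^{-\omega t},\qquad t\geq0;\]
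(iv) $\mathcal M-\xi_*$ is bounded in $\e_2\subset H^3\times H^2$, where $\xi_*=(A^{-1}g,0)$.
\end{thm}
\begin{proof}
The set $\mathcal A=\mathcal A(t)$ does not depend on $t$, so the first assertion is contained in Theorem \ref{pullback}.

\textbf{Step 1.} \emph{A smoother attracting set.} Let $\Sigma(t)$ be the semigroup of $\LL v=0$. For $\xi\in\B_r$ and $\xi_u(t)=S(t)\xi$ we have
\begin{equation}\label{dec}
S(t)\xi-\xi_*=\Sigma(t)(\xi-\xi_*)+\xi_w(t),\qquad\LL w=-f(u),\quad\xi_w(0)=0.
\end{equation}
By \eqref{diss1} and \eqref{H1}, the norm of $f(u)$ in $W^{1,\infty}(\R^+;H^1_0)$ is at most $C_r$. The function $w_t$ solves $\LL w_t=-\partial_tf(u)$ with data $(0,-f(u(0)))\in\e_1$. So $\|\xi_{w_t}\|_{\e_1}\leq C_r$ by \eqref{decay}. Since $Aw=-f(u)-w_{tt}-\gamma w_t$, we get $\|\xi_w(t)\|_{\e_2}\leq\rho(r)$ for all $t\geq0$ and some $\rho(r)$.

Let $\mathcal C=\{\xi:\|\xi-\xi_*\|_{\e_2}\leq\rho(R_1+1)\}$, and let $\mathcal B$ be the closure in $\e_1$ of $\bigcup_{t\geq0}S(t)\mathcal C$. It is positively invariant. The set $\mathcal C$ is bounded in $\e_1$, so \eqref{dec} and \eqref{decay} with $k=2$ show that $\mathcal B-\xi_*$ is bounded in $\e_2$. Hence $\mathcal B$ is compact in $\e_1$. By \eqref{dec} and \eqref{decay} with $k=1$,
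\begin{equation}\label{toB}
\dist_{\e_1}(S(t)\B_{R_1+1},\mathcal B)\leq Ce^{-\beta t}.
\end{equation}

\textbf{Step 2.} \emph{Construction of $\mathcal M$.} Choose $T$ such that $S(T)$ satisfies \eqref{qs} on $\mathcal B$. Take $\mathcal M_0$ from Lemma \ref{cover}(ii) and put
\[\mathcal M=\bigcup_{0\leq t\leq T}S(t)\mathcal M_0\subset\mathcal B.\]
Along trajectories in $\mathcal B$, the derivative $\partial_t\xi_u=(u_t,-A(u-A^{-1}g)-\gamma u_t-f(u))$ is bounded in $\e_1$. With Theorem \ref{quasi}, this shows that $(t,\xi)\mapsto S(t)\xi$ is Lipschitz on $[0,T]\times\mathcal B$ in the metric of $\e_1$. Properties (i), (ii) and (iv) follow, with $\dim_f^{\e_1}\mathcal M\leq1+\dim_f^{\e_1}\mathcal M_0$. It also follows that $\dist_{\e_1}(S(t)\mathcal B,\mathcal M)\leq C2^{-t/T}$.

\textbf{Step 3.} \emph{Attraction.} By \eqref{toB}, Theorem \ref{quasi} and Lemma \ref{trans}, $\mathcal M$ attracts $\B_{R_1+1}$ exponentially in $\e_1$. This ball is absorbing by \eqref{diss1}, so (iii) holds for $i=1$. By \eqref{smoothing}, \eqref{lipglobal} and Lemma \ref{trans} in $\e$, the set $\mathcal M$ also attracts the ball of radius $R_0$ of $\e$ exponentially. That ball is absorbing by Lemma \ref{absorb}, so (iii) holds for $i=0$. Finally, $\mathcal A$ is bounded and invariant, so (iii) gives $\mathcal A\subset\mathcal M$.
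\end{proof}

\begin{remark}\label{example}
Take $\vartheta\in C_c^\infty(1,2)$ with $0\leq\vartheta\leq1$ and $\vartheta'(\sigma)\leq-8$ at some point $\sigma$. Let $s_k=2^{k^2}$ and
\[F(s)=s^2\int_0^{|s|}r^3\sum_{k\geq1}\vartheta(r/s_k)\,dr,\qquad f=F'.\]
Then \eqref{f1} holds, $sf(s)\geq0$, and $sf(s)-2F(s)=s^6\sum_k\vartheta(|s|/s_k)\geq0$. So all our results apply, and $\limsup_{s\to\infty}f(s)/s^5>0$. On the other hand,
\[F(s_k)=o(s_k^6),\qquad s_kf(s_k)-4F(s_k)=-2F(s_k)\to-\infty,\qquad f'(\sigma s_k)\leq-\tfrac12(\sigma s_k)^4.\]
Thus each condition in \eqref{old} fails, and $f'$ is not bounded below. We do not know whether \eqref{f3} can be dropped as well.
\end{remark}

\end{document}
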